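\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pk}{\mathfrak{a}}

\begin{document}

\title{The vertex-removal stability constant of harmonic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai, Kozma, Procaccia and Zhang showed that one can always delete a vertex from a finite subset of $\Z^2$ so that the positive harmonic measure of a prescribed other vertex grows by at most a universal factor. They conjectured that the best factor $\psi(\Z^2)$ is $(2+\sqrt3)^2\approx 13.93$. We disprove this conjecture and determine the constant to five significant digits: $335.2957<\psi(\Z^2)<335.3044$. We also find the exact supremum of the price of removing a marginal vertex. For $d\ge3$, where no universal factor exists, we show that the best factor for sets of at most $n$ points is $e^{\Theta(n)}$.
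\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the sensitivity of discrete harmonic measure to the deletion of one point. Let $\{S_n\}_{n\ge0}$ be the simple random walk on $\Z^d$, $d\ge2$, with law $\PP_x$ when started at $x$, and let $\tau_A:=\inf\{n\ge0:S_n\in A\}$. The harmonic measure of a finite set $A$ at $o\in A$ is
\[
\HH_A(o):=\lim_{|x|\to\infty}\PP_x(S_{\tau_A}=o\mid\tau_A<\infty);
\]
see \cite[Chapter 2]{Lawler}. When $\HH_A(o)>0$, the \emph{price} of removing $z\in A\setminus\{o\}$ is
\[
\rho_{A,o}(z):=\frac{\HH_{A\setminus\{z\}}(o)}{\HH_A(o)}.
\]
A badly chosen vertex can have an enormous price, because its removal may open a shortcut to $o$. We address the following question.

\begin{itemize}
\item[\textbf{Q}:] \textit{How large can the price of the cheapest vertex be?}
\end{itemize}

\begin{definition}
For $n\ge2$, let
\[
\psi_n(\Z^d):=\sup\Big\{\min_{z\in A\setminus\{o\}}\rho_{A,o}(z):\ o\in A\subset\Z^d,\ 2\le|A|\le n,\ \HH_A(o)>0\Big\}.
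\]
The \emph{vertex-removal stability constant} is $\psi(\Z^d):=\sup_n\psi_n(\Z^d)$.
\end{definition}

This constant was introduced by Cai, Kozma, Procaccia and Zhang \cite{CKPZ}, whose main theorem says that it is finite for $d=2$ and infinite for $d\ge3$. We sharpen both halves of that theorem.

\subsection{The stability constant of $\Z^2$}

Deleting vertices one at a time shows that a positive harmonic measure in an $n$-point subset of $\Z^2$ is at least $\psi(\Z^2)^{1-n}$. Calvert, Ganguly and Hammond \cite{CGH} constructed spirals with harmonic measure $(2+\sqrt3)^{-2n+o(n)}$ at the center, so $\psi(\Z^2)\ge(2+\sqrt3)^2$. Equality was conjectured in \cite[Conjecture 1]{CKPZ}. Later, Cai, Procaccia and Zhang \cite{CPZ} proved that the spirals do give the optimal exponential rate, which is a consequence of that conjecture. To our knowledge, the only upper bound on $\psi(\Z^2)$ has been the one in \cite{CKPZ}, whose proof gives a non-explicit constant exceeding $4^{100}$.

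Our main result shows that the conjecture is false, and locates the true constant.

\begin{theorem}\label{thm1}
We have
\[
335.2957<227\cdot\frac{135\pi+416}{69\pi+352}\le\psi(\Z^2)<335.3044 .
\]
The lower bound persists if only $*$-connected sets are allowed.
\end{theorem}

Thus $\psi(\Z^2)=335.30$ to two decimal places. We do not obtain its exact value. Both bounds come from the increasing function
\begin{equation}\label{Phi}
\Phi(\alpha):=227\cdot\frac{97-26\alpha}{67-22\alpha},\qquad\alpha\le\tfrac32,
\end{equation}
evaluated at $2-\frac{16}{3\pi}=0.30234\ldots$ and at $0.3027$ respectively. Every computation below can be checked by hand.

As in \cite{CKPZ}, the candidates for removal are the \emph{marginal} vertices (Definition \ref{def_marginal}), around which the walk can make a local detour. It is pointed out in \cite[Section 3.3]{CKPZ} that marginal vertices of $A$ can have unbounded price. This difficulty disappears if one uses marginal vertices of $A\setminus\{o\}$, and for these we find the optimal bound. Let
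\[
\Pi:=\{x\in\Z^2:x_1>x_2\}\setminus\{(1,0),(2,-1),(1,-2),(0,-2),(-1,-2)\},
\]
and let $4\alpha_0$ be the expected number of visits to $(2,0)$ by the walk started there and killed on leaving $\Pi$.

\begin{theorem}\label{thm2}
The supremum of $\rho_{A,o}(z)$ over all finite $A\subset\Z^2$, all $o\in A$ with $\HH_A(o)>0$ and all marginal vertices $z$ of $A\setminus\{o\}$ equals $\Phi(\alpha_0)$. Moreover, $\Phi(\alpha_0)<335.35$.
\end{theorem}

The expensive marginal vertices turn out to be the ends of diagonal walls around which the walk is forced to make a tight U-turn. The lower bound in Theorem \ref{thm1} comes from a curve whose two ends are both of this kind, and whose other vertices are more expensive still.

\subsection{The size of the instability for $d\ge3$}

The discrete Klein bottles of \cite[Section 4]{CKPZ} give $\psi_n(\Z^d)\ge\exp(cn^{1/(d-1)})$. A thin version of them gives the correct order.

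\begin{theorem}\label{thm3}
For every $d\ge3$ there exist $C(d),c(d)>0$ such that $e^{cn}\le\psi_n(\Z^d)\le e^{Cn}$ for all $n\ge2$.
\end{theorem}

The paper is organized as follows. Section \ref{sec_pre} collects notation and random walk estimates. Section \ref{sec_upper} proves the upper bounds in Theorems \ref{thm1} and \ref{thm2}, and Section \ref{sec_lower} proves the lower bounds. Theorem \ref{thm3} is proved in Section \ref{sec_high}.

\section{Preliminaries}\label{sec_pre}

\subsection{Notations for $\Z^d$}

\begin{itemize}
\item \textbf{Norms and neighbors:} We write $\|\cdot\|$ and $|\cdot|_\infty$ for the $\ell^1$ and $\ell^\infty$ norms, and $x\sim x'$ if $\|x-x'\|=1$. The neighbors of $x$ form the set $N(x)$, and its $*$-neighbors form $N_*(x):=\{x':|x-x'|_\infty=1\}$.
\item \textbf{Clusters:} Paths and clusters (connected components) refer to the relation $\sim$. With the prefix $*$ they refer to $*$-neighbors. For finite $B$, the infinite cluster of $B^c$ is $B^c_\infty$, and $N^B_\infty(z):=N(z)\cap B^c_\infty$.
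\item \textbf{Boundary:} $\partial D$ is the set of vertices outside $D$ with a neighbor in $D$.
\item \textbf{Arcs and mirror images:} In $\Z^2$, the set $N_*(z)$ is a cycle of length $8$. The clusters of $N_*(z)\setminus B$ are called the \emph{arcs} at $z$. The mirror image of $x=(x_1,x_2)$ is $\bar x:=(x_2,x_1)$.
\item \textbf{Constants:} $C$ and $c$ are positive constants that may change from line to line.
\end{itemize}

\subsection{Random walk}

The standard facts recalled here can be found in \cite[Chapters 4 and 6]{LL} and \cite[Chapter 2]{LP}.

\textbf{Green's function:} For non-empty $B$, we use the electrical normalization
\[
g_B(x,x'):=\frac1{2d}\,\EE_x\big[\#\{0\le n<\tau_B:S_n=x'\}\big].
\]
This function is symmetric, decreases as $B$ grows, and satisfies $g_B(x,x)\ge\frac1{2d}$ for $x\notin B$. For $x,x'\notin B$ and $b\in B$,
\begin{equation}\label{hit}
\begin{split}
g_B(x,x')&=\PP_x(\tau_{x'}<\tau_B)\,g_B(x',x'),\\
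\PP_x(\tau_B<\infty,S_{\tau_B}=b)&=\sum_{t\sim b}g_B(x,t).
\end{split}
\end{equation}
For $z\notin B$, splitting paths according to whether they visit $z$ gives
\begin{equation}\label{rankone}
g_B(x,x')=g_{B\cup\{z\}}(x,x')+\frac{g_B(x,z)g_B(z,x')}{g_B(z,z)}.
\end{equation}
Hence the quadratic form $g_B[\sigma]:=\sum_{x,x'}\sigma(x)\sigma(x')g_B(x,x')$, for finitely supported real $\sigma$, also decreases as the finite set $B$ grows. By Thomson's principle, $g_B(x,x)$ is at most the energy of any unit flow from $x$ to $B$, that is, the sum over edges of the squared flow.

\textbf{Potential kernel on $\Z^2$:} Let $\pk$ be one quarter of the usual potential kernel. It has the symmetries of the lattice, vanishes at the origin, is harmonic elsewhere, and satisfies
\begin{equation}\label{onepoint}
g_{\{b\}}(x,x')=\pk(x-b)+\pk(x'-b)-\pk(x-x').
\end{equation}
Comparing a finite non-empty $B$ with one of its points, we get
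\begin{equation}\label{energy}
g_B[\sigma]\le-\sum_{x,x'}\sigma(x)\sigma(x')\pk(x-x')\qquad\text{if }\sum_x\sigma(x)=0.
\end{equation}
The left side does not depend on the values of $\sigma$ on $B$. In particular, $g_B(x,x)\le2\pk(x-b)$ for all $b\in B$. On the diagonal,
\[
2\pi\pk(n,n)=L_n:=\sum_{j=1}^n\frac2{2j-1},
\]
and the other values follow from $\pk(1,0)=\frac14$, symmetry and harmonicity (see \cite[Section 15]{Spitzer} or \cite[Section 1]{KS}). We need the following ones.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
x&(2,0)&(2,1)&(3,0)&(3,1)&(3,2)&(4,2)&(4,3)\\\hline
\pk(x)&1-\frac2\pi&\frac2\pi-\frac14&\frac{17}4-\frac{12}\pi&\frac{23}{3\pi}-2&\frac14+\frac2{3\pi}&3-\frac{118}{15\pi}&\frac{12}{5\pi}-\frac14
\end{array}
\]
Let $Q:=\{x:x_1-x_2\ge1,\ x_1+x_2\ge2\}$ and $p:=(2,0)$. By the method of images, for $x\in Q$,
\[
g_{Q^c}(p,x)=\pk(x-(0,2))+\pk(x-(1,-1))-\pk(x-p)-\pk(x-(-1,1)).
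\]
Therefore
\begin{equation}\label{quadrant}
g_{Q^c}(p,p)=2-\frac{16}{3\pi},\qquad g_{Q^c}(p,(3,-1))=\frac{32}{5\pi}-2.
\end{equation}

\begin{lemma}\label{lem_log}
The sequence $L_n-\log n$, $n\ge1$, is decreasing and takes values in $[1.96,2]$. For every $x\in\Z^2$, we have $L_{\lfloor\|x\|/2\rfloor}\le2\pi\pk(x)\le L_{|x|_\infty}$.
\end{lemma}

\begin{proof}
We have $L_1=2$ and $\frac2{2n-1}\le\log\frac n{n-1}$. The limit of $L_n-\log n$ is Euler's constant plus $\log4$, which exceeds $1.96$.

Let $x\mapsto x^*$ be a reflection of $\Z^2$ in a line avoiding the origin. The function $\pk(x^*)-\pk(x)$ is odd under the reflection, tends to $0$ at infinity, and is superharmonic on the side of the origin. By the maximum principle it is non-negative on that side. Horizontal and vertical lines show that $\pk$ is non-decreasing in $|x_1|$ and in $|x_2|$. Diagonal lines show that $\pk(x_1,x_2)\ge\pk(x_1-1,x_2+1)$ if $x_1\ge x_2+2$. These facts give both bounds.
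\end{proof}

\textbf{Harnack's inequality along a path:} Let $D_0=1$, $D_1=4$ and $D_{k+1}=4D_k-D_{k-1}$. This sequence begins $1,4,15,56,209,780$.

\begin{lemma}\label{lem_harnack}
Let $f\ge0$ be a function on $\Z^2$.
\begin{enumerate}
\item If $(t_0,\dots,t_k)$ is a self-avoiding path and $f$ is superharmonic at $t_0,\dots,t_{k-1}$, then $f(t_k)\le D_kf(t_0)$.
\item If $f$ is superharmonic on $N_*(z)$, then $\sum_{t\sim z}f(t)\le112f(x)$ for each $x\sim z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $f(t_i)=4f(t_{i-1})-f(t_{i-2})-\epsilon_i$ with $\epsilon_i\ge0$, where $f(t_{-1})$ is read as $0$. Then $f(t_k)=D_kf(t_0)-\sum_{i=1}^kD_{k-i}\epsilon_i$.

(2) List $N_*(z)$ cyclically as $(t_i)_{i\in\Z/8\Z}$ with $t_0=x$, and put $s_i:=f(t_i)+f(t_{-i})$. Then $s_1\le2s_0$ and $s_{i+1}\le4s_i-s_{i-1}$. As in (1), this gives $s_2\le7s_0$ and $s_4\le97s_0$. The sum in question is $\frac12s_0+s_2+\frac12s_4\le56s_0=112f(x)$.
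\end{proof}

\subsection{A formula for the price}\label{sec_price}

Fix a finite set $A$ and $o\in A$ with $\HH_A(o)>0$, and abbreviate $\rho:=\rho_{A,o}$. Define
\[
u(x):=\begin{cases}\lim_{|x_0|\to\infty}g_A(x_0,x),&d=2,\\ \PP_x(\tau_A=\infty),&d\ge3,\end{cases}
\qquad v(x):=\PP_x(\tau_A<\infty,S_{\tau_A}=o).
\]
Both functions are harmonic on $A^c$. Put
\[
U(z):=\sum_{x\sim z}u(x),\qquad V(z):=\sum_{x\sim z}v(x),\qquad H:=U(o).
\]
For $d=2$, \eqref{hit} gives $U(b)=\HH_A(b)$ for $b\in A$. For $d\ge3$, $U(b)/(2d)$ is the probability of escaping from $A$ when starting at $b\in A$. Dividing it by the capacity of $A$ gives $\HH_A(b)$.

\begin{lemma}\label{lem_price}
\begin{enumerate}
\item For $z\in A\setminus\{o\}$, we have $V(z)g_{A\setminus\{z\}}(z,z)\le1$ and
\begin{equation}\label{price}
\rho(z)\ge1+\frac{U(z)V(z)g_{A\setminus\{z\}}(z,z)}H\ge\frac{U(z)V(z)}{2dH}.
\end{equation}
The first inequality in \eqref{price} is an equality when $d=2$.
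\item For $x\notin A$, we have $H\ge u(x)v(x)/g_A(x,x)$. If a finite set $X\subset A^c$ meets every path in $A^c$ from $N(o)$ to infinity, then $H\le2d\sum_{x\in X}u(x)v(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g':=g_{A\setminus\{z\}}(z,z)$. Decomposing at the last visit to $z$, the walk from $z$ first hits $A\setminus\{z\}$ at $o$ with probability $V(z)g'$.

For $d=2$, it follows that $\HH_{A\setminus\{z\}}(o)=H+U(z)V(z)g'$. Moreover, $u(x)v(x)/g_A(x,x)$ is the probability that the walk from infinity visits $x$ before $A$ and then hits $A$ at $o$. This gives (2).

For $d\ge3$, the walk from $o$ first returns to $A$ at $z$ with probability $V(z)/(2d)$, by reversibility. The walk from $z$ avoids $A\setminus\{z\}$ forever with probability $U(z)g'$. So the middle term of \eqref{price} is the ratio of the escape probabilities from $o$, and (1) follows since capacity is monotone. Finally, $u(x)v(x)/(2d\,g_A(x,x))$ is the probability that the walk from $o$ escapes and visits $x$ on the way, which gives (2).
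\end{proof}

\section{Upper bounds for $\Z^2$}\label{sec_upper}

Throughout this section $d=2$, the pair $(A,o)$ is as in Section \ref{sec_price}, and $B:=A\setminus\{o\}$ is non-empty. For the vertex $z\in B$ under discussion, we put $B':=B\setminus\{z\}$. Sections \ref{sec_marg} and \ref{sec_tip} show that a marginal vertex has price below $335$ unless it is a ``sealed tip''. Section \ref{sec_sealed} estimates the price of sealed tips, and Section \ref{sec_conclude} concludes.

\subsection{Marginal vertices and tips}\label{sec_marg}

\begin{definition}\label{def_marginal}
A vertex $z$ of a finite set $B\subset\Z^2$ is
\begin{enumerate}
\item[(a)] \emph{marginal} if $N^B_\infty(z)$ meets at most one arc at $z$;
\item[(b)] a \emph{tip} if $N_*(z)\cap B$ is a single vertex $w$, and $w\notin N(z)$.
\end{enumerate}
\end{definition}

Every tip is marginal. When discussing a tip, we apply a lattice symmetry so that $z=(0,0)$ and $w=(1,1)$, and use the labels of Figure \ref{fig_tip}:
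\begin{gather*}
r_1=(1,0),\quad r_2=(1,-1),\quad r_3=(0,-1),\quad r_4=(-1,-1),\quad r_{8-i}=\bar r_i,\\
y_1=(2,-1),\quad y_2=(1,-2),\quad y_3=(0,-2),\quad y_4=(-1,-2),\quad y_{9-i}=\bar y_i,\\
p=(2,0),\quad q=\bar p,\quad y_0=(3,-2).
\end{gather*}
Let $\mathcal R:=\{r_1,\dots,r_7\}$, $W:=\{y_1,\dots,y_8\}$ and $B^+:=B\cup\{r_1,r_7\}$. The tip is \emph{sealed} if $W\subset B$. The key quantity attached to a tip is
\[
\kappa_B:=\frac{g_{B'}(r_1,r_7)}{g_B(r_1,r_7)}.
\]

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\draw[step=1,gray,dotted] (-2.6,-2.6) grid (3.6,2.6);
\draw[magenta,thick] (2,0)--(1,0)--(1,-1)--(-1,-1)--(-1,1)--(0,1)--(0,2);
\foreach \a/\b/\n in {2/-1/1,1/-2/2,0/-2/3,-1/-2/4,-2/-1/5,-2/0/6,-2/1/7,-1/2/8}
{\fill (\a,\b) circle (3pt); \node[above right] at (\a,\b) {\small$y_{\n}$};}
\foreach \a/\b/\n in {1/0/1,1/-1/2,0/-1/3,-1/-1/4,-1/0/5,-1/1/6,0/1/7}
{\draw[fill=white] (\a,\b) circle (2pt); \node[above right] at (\a,\b) {\small$r_{\n}$};}
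\fill (0,0) circle (3pt); \node[above right] at (0,0) {\small$z$};
\fill (1,1) circle (3pt); \node[above right] at (1,1) {\small$w$};
\draw[fill=white] (2,0) circle (2pt); \node[above right] at (2,0) {\small$p$};
\draw[fill=white] (0,2) circle (2pt); \node[above right] at (0,2) {\small$q$};
\draw[fill=white] (3,-2) circle (2pt); \node[above right] at (3,-2) {\small$y_0$};
\end{tikzpicture}
\caption{A sealed tip. The black vertices belong to $B$.}\label{fig_tip}
\end{figure}

The next lemma is essentially \cite[Lemmas 3.1--3.3]{CKPZ}. We include the short proof.

\begin{lemma}\label{lem_exist}
Every finite non-empty $B\subset\Z^2$ has a marginal vertex.
\end{lemma}

\begin{proof}
Take a spanning tree of a $*$-cluster of $B$, and let $z$ have degree at most one in it. Suppose that $x,x'\in N^B_\infty(z)$ lie in different arcs. Then the two parts of the cycle $N_*(z)$ between $x$ and $x'$ contain vertices $b$ and $b'$ of $B$, respectively. A self-avoiding path from $x$ to $x'$ in $B^c$, closed up through $z$, is a Jordan curve separating $b$ from $b'$. But $b$ and $b'$ are joined by a $*$-path in $B\setminus\{z\}$. Drawn with straight segments, this $*$-path misses the curve, a contradiction.
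\end{proof}

\begin{lemma}\label{lem_isolated}
If $z\in B$ and $N_*(z)\cap B=\emptyset$, then $\rho(z)<335$.
\end{lemma}

\begin{proof}
Translate $z$ to the origin. Write $U=U(z)$, $V=V(z)$ and $g'=g_{A\setminus\{z\}}(z,z)$, so that $\rho(z)=1+UVg'/H$. Let $R:=\min\{|t|_\infty:t\in A\setminus\{z\}\}$. By Lemma \ref{lem_log}, $g'\le(\log R+2)/\pi$.

\textbf{When $R=1$:} The set $N_*(z)\setminus\{o\}$ is a path of seven vertices in $A^c$. Its ends are adjacent to $o$, so $u\le H$ there. Lemma \ref{lem_harnack}(1) gives $u\le56H$ on the whole path. Since $Vg'\le1$, we get $\rho(z)\le1+4\cdot56$.

\textbf{When $2\le R\le1500$:} The walk from infinity visits $N(z)$ before $A$ with probability at least $U$. On $N(z)$ we have $v\ge V/112$ by Lemma \ref{lem_harnack}(2). Thus $H\ge UV/112$, and $\rho(z)\le1+112(\log1500+2)/\pi<334$.

\textbf{When $R>1500$:} Put $m:=\lfloor\sqrt R/4\rfloor\ge9$, $s:=L_m>4.15$ and $\ell:=2\pi\pk$. Let $x$ and $x'$ maximize $u/\pk$ and $v/\pk$, respectively, on $\{\|\cdot\|=2m\}$. By the maximum principle, $u\le\frac{u(x)}{\pk(x)}\pk$ on $N(z)$. Hence $U\le u(x)/\pk(x)\le2u(x)/g_A(x,x)$, and likewise $V\le2v(x')/g_A(x',x')$. By Lemma \ref{lem_price}(2) and \eqref{hit},
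\begin{equation}\label{far}
H\ge\frac{u(x)}{g_A(x,x)}\cdot\frac{g_A(x,x')}{g_A(x',x')}\,v(x')\ge\frac14UVg_A(x,x').
\end{equation}
Lemma \ref{lem_log} gives $\ell(x),\ell(x')\in[s,s+0.7]$ and $\ell(x-x')\le s+1.39$. For $t\in A\setminus\{z\}$, it also gives
\[
\ell(t)\ge\log R+1.26\ge2s,\qquad \ell(t)-\ell(t-x')\le\log\frac{2|t|_\infty}{|t|_\infty-2m-1}\le0.71.
\]
By optional stopping, $\PP_x(S_{\tau_A}\ne z)\le\ell(x)/(2s)$. Now apply \eqref{onepoint} to the identity $g_A(x,x')=g_{\{z\}}(x,x')-\EE_x[g_{\{z\}}(S_{\tau_A},x')]$. We get
\[
2\pi g_A(x,x')\ge\ell(x)+\ell(x')-s-1.39-\frac{\ell(x)}{2s}\big(\ell(x')+0.71\big)\ge\frac s2-1.75,
\]
because the middle expression increases in $\ell(x)$ and $\ell(x')$ on $[s,s+0.7]$. Also, $\sqrt R\le40m/9$ implies $2\pi g'\le4s+2.2$. By \eqref{far},
\[
\rho(z)\le1+\frac{4(4s+2.2)}{s/2-1.75}<233.\qedhere
\]
\end{proof}

The proof of the next lemma uses the first-entrance and last-exit decomposition of \cite[Section 3.2]{CKPZ}, applied to $B$ instead of $A$.

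\begin{lemma}\label{lem_reduce}
Let $z$ be a marginal vertex of $B$ with $N_*(z)\cap B\ne\emptyset$. If $z$ is not a tip, then $\rho(z)\le154$. If $z$ is a tip, then $\rho(z)\le\max\{154,\kappa_B\}$.
\end{lemma}

\begin{proof}
Let $F:=N^B_\infty(z)$ and let $x_0$ be far away. Both $x_0$ and $o$ lie in $B^c_\infty$, so a path between them that avoids $B'$ can visit $z$ only between its first and last visits to $F$. Hence, for both $D=B$ and $D=B'$,
\[
g_D(x_0,o)=g_{B\cup F}(x_0,o)+\sum_{x,x'\in F}\PP_{x_0}(S_{\tau_{B\cup F}}=x)\,g_D(x,x')\,\PP_o(S_{\tau_{B\cup F}}=x').
\]
Since $\PP_{x_0}(\tau_o<\tau_D)=g_D(x_0,o)/g_D(o,o)$ and $g_{B'}(o,o)\ge g_B(o,o)$, we get $\rho(z)=1$ if $F=\emptyset$, and otherwise
\begin{equation}\label{ratio}
\rho(z)\le\max_{x,x'\in F}\frac{g_{B'}(x,x')}{g_B(x,x')}.
\end{equation}

For $x\in F$, let $s(x):=\PP_x(S_{\tau_B}=z)=\sum_{t\in F}g_B(x,t)\le1$. By \eqref{hit} and \eqref{rankone},
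\[
g_{B'}(x,x')=g_B(x,x')+s(x)s(x')g_{B'}(z,z),
\]
and $g_{B'}(z,z)\le2\pk(1,1)=2/\pi$. Suppose that all of $F$ lies within four steps of $x'$ along the arc containing $F$. Lemma \ref{lem_harnack}(1), applied to $g_B(x,\cdot)$, then gives $s(x)\le(1+2\cdot15+209)g_B(x,x')$. So the ratio in \eqref{ratio} is at most $1+480/\pi<154$. The same holds with $x$ and $x'$ exchanged.

In the remaining case, the arc has seven vertices and both its ends are in $N(z)$. Thus $z$ is a tip, and $x,x'\in\{r_1,r_7\}$. If $x\ne x'$, the ratio is $\kappa_B$. If $x=x'$, it is at most $2$, because $g_{B'}(x,x)\le2\pk(x-w)=\frac12$.
\end{proof}

\subsection{The price of removing a tip}\label{sec_tip}

Let $z$ be a tip of $B$. Consider the walk observed at its successive visits to $\{z,r_1,r_7\}$ and killed on $B'$. Its transition matrix $\mathsf P$ is symmetric, and we write
\[
4(\mathrm{Id}-\mathsf P)=\begin{pmatrix}\mu_0&-\beta_1&-\beta_7\\-\beta_1&\mu_1&-\gamma\\-\beta_7&-\gamma&\mu_7\end{pmatrix},\qquad
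\mathsf N:=\begin{pmatrix}\mu_1&-\gamma\\-\gamma&\mu_7\end{pmatrix}.
\]
The inverse of the first matrix is $g_{B'}$ restricted to $\{z,r_1,r_7\}$, and $\mathsf N^{-1}$ is $g_B$ restricted to $\{r_1,r_7\}$. By Cramer's rule, $g_B(r_1,r_7)=\gamma/\det\mathsf N$ and $g_{B'}(r_1,r_7)/g_{B'}(z,z)=(\mu_0\gamma+\beta_1\beta_7)/\det\mathsf N$. Therefore
\begin{equation}\label{kappa}
\kappa_B=\Big(\mu_0+\frac{\beta_1\beta_7}\gamma\Big)g_{B'}(z,z).
\end{equation}
In terms of $\phi(x):=\PP_x(S_{\tau_{B^+}}=r_1)$, we have
\begin{equation}\label{entries}
\beta_1=1+\phi(r_3)+\phi(r_5),\qquad\gamma=\phi(r_6)+\phi(q),\qquad\mu_1=4-\phi(r_2)-\phi(p),
\end{equation}
and symmetric formulas hold for $\beta_7$ and $\mu_7$.

\begin{lemma}\label{lem_unsealed}
If the tip is not sealed, then $\kappa_B<335$.
\end{lemma}

\begin{proof}
Call the vertices of $W\setminus B$ \emph{open}. The adjacent pairs in $W$ are $y_2y_3$, $y_3y_4$, $y_5y_6$ and $y_6y_7$; call such a pair open if both its vertices are. Let $j\in\{1,\dots,12\}$ be the number of open vertices plus the number of open pairs. We bound the two factors in \eqref{kappa} in terms of $j$.

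\textbf{The first factor:} Give a path of length $n$ the weight $4^{1-n}$. Then $\gamma$ is the total weight of the paths from $r_1$ to $r_7$ whose interior avoids $B^+$. The paths with interior in $\{r_2,\dots,r_6\}$ contribute $1/D_5=1/780$. Each of them can be modified in two ways.
\begin{itemize}
\item At the first visit to $r_i$, insert any number of two-step round trips to its open neighbors. If there are $k$ such neighbors, this multiplies the total weight by $(1-k/16)^{-1}\ge(16/15)^k$.
\item For each open pair, optionally replace the first crossing of the parallel edge $r_ir_{i+1}$ by a detour inside that pair. This multiplies the total weight by $1+16^{-1}+16^{-2}+\dots=16/15$.
\end{itemize}
All resulting paths are distinct, so $1/\gamma\le780(15/16)^j$.

By \eqref{entries} and Lemma \ref{lem_harnack}(1), $\beta_1\le1+(56+4)\phi(r_6)\le1+60\gamma$. Also $\beta_1\le3$. The same bounds hold for $\beta_7$, and $\mu_0\le4$. So the first factor is at most $274$ if $1/\gamma\le30$, and in all cases it is at most $\Lambda(1/\gamma)$, where $\Lambda(s):=124+s+3600/s$. Since $\Lambda$ is convex and $\Lambda(30)=\Lambda(120)=274$, we conclude that
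\[
\mu_0+\frac{\beta_1\beta_7}\gamma\le\Lambda_j:=\Lambda\big(780(15/16)^j\big),
\]
and that $\Lambda_j$ decreases in $j\in\{1,\dots,12\}$.

\textbf{The second factor when $j\ge6$:} For $j=12$, we use $g_{B'}(z,z)\le2/\pi$. For $6\le j\le11$, there is some $y\in W\cap B$. The values of $\pk$ listed above show that $\pk(y)\le\pk(2,1)\le\pk(y-w)$. Applying \eqref{energy} to $\delta_z-\frac35\delta_w-\frac25\delta_y$ gives
\[
g_{B'}(z,z)\le\frac6{5\pi}+\frac8{25}\pk(2,1)<0.506.
\]

\textbf{The second factor when $j\le5$:} We construct a flow of strength $16$ from $z$ to $B'$. Send $4$ units from $z$ to each neighbor. Send $2$ units along $r_1w$, $r_3y_3$ and their mirror images. Send $1$ unit along $r_1p$, $r_1r_2$, $r_3r_2$, $r_3r_4$, $r_2y_1$, $r_2y_2$, $r_4y_4$ and their mirror images. The energy so far is $64+16+14=94$.

The flow has now arrived at the cycle $\{|x|_\infty=2\}$, in which we replace the corner $(2,2)$ by $w$. The positions along this cycle and the amounts received are as follows.
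\[
\begin{array}{c|ccccccccccc}
\text{vertex}&w&p&y_1&y_2&y_3&y_4&y_5&y_6&y_7&y_8&q\\\hline
\text{position}&0&2&3&5&6&7&9&10&11&13&14\\
\text{amount}&4&1&1&1&2&1&1&2&1&1&1
\end{array}
\]
We carry these amounts to $B'$ along the cycle. If nothing were open, the edges $py_1$ and $qy_8$ would do this with energy $2$. Split the open vertices into maximal runs of consecutive indices, and let $j'$ be the contribution of a run to $j$. A run of four or more vertices has $j'\ge6$, so it does not occur. Up to mirror symmetry, the other runs are routed as in the next table. It lists the flow on the successive edges between the two given positions, which belong to $B'$.
\[
\begin{array}{c|c|c|c|c}
\text{run}&j'&\text{positions}&\text{flow}&\text{energy}\\\hline
y_1&1&0\text{--}5&-1,-1,0,1,1&4\\
y_2&1&3\text{--}6&0,0,1&1\\
y_3&1&5\text{--}7&-1,1&2\\
y_4&1&6\text{--}9&-1,0,0&1\\
y_1y_2&2&0\text{--}6&-1,-1,0,1,1,2&8\\
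y_2y_3&3&3\text{--}7&-1,-1,0,2&6\\
y_3y_4&3&5\text{--}9&-2,0,1,1&6\\
y_4y_5&2&6\text{--}10&-1,0,0,1&2\\
y_1y_2y_3&4&0\text{--}7&-2,-2,-1,0,0,1,3&19\\
y_2y_3y_4&5&3\text{--}9&-2,-2,-1,1,2,2&18\\
y_3y_4y_5&4&5\text{--}10&-2,0,1,1,2&10
\end{array}
\]
Different runs use disjoint edges. A run containing $y_1$ also carries the unit at $p$, and so saves one unit of the initial energy $2$. Each run therefore adds at most $5j'-2$ to that initial energy. As there is at least one run, the energy on the cycle is at most $5j$. Thomson's principle gives $g_{B'}(z,z)\le(94+5j)/256$.

We have obtained the following upper bounds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
j&1&2&3&4&5&6\text{--}11&12\\\hline
\Lambda_j&861&815&773&733&696&661&494\\
g_{B'}(z,z)&\frac{99}{256}&\frac{104}{256}&\frac{109}{256}&\frac{114}{256}&\frac{119}{256}&0.506&0.637
\end{array}
\]
In each column the product is less than $335$.
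\end{proof}

\subsection{The price of removing a sealed tip}\label{sec_sealed}

Now let the tip be sealed, so that $B\supset B_0:=\{z,w\}\cup W$. Then $\phi(r_{6-i})=D_i/780$ for $0\le i\le5$. Also, the walk from $r_3$ or $r_5$ first hits $B^+$ at $z$ with probability $\frac4{13}$. Hence
\begin{equation}\label{sealed}
\begin{gathered}
\mu_0=\tfrac{44}{13},\qquad\beta_1=\beta_7=\tfrac{14}{13},\qquad\gamma=\tfrac1{780}+g_{B^+}(p,q),\\
\mu_1=\tfrac{2911}{780}-g_{B^+}(p,p),\qquad\mu_7=\tfrac{2911}{780}-g_{B^+}(q,q).
\end{gathered}
\end{equation}
If $g_{B^+}(p,q)=0$, the first factor in \eqref{kappa} is $\frac{44}{13}+\frac{11760}{13}=908$. Put
\[
\Sigma_B:=g_B[\delta_{r_1}+\delta_{r_7}],\qquad\Delta_B:=g_B[\delta_{r_1}-\delta_{r_7}],\qquad\alpha_B:=\frac{56}{15}-\frac2{\Delta_B}.
\]
Taking a Schur complement gives $1/g_{B'}(z,z)=\frac{44}{13}-(\frac{14}{13})^2\Sigma_B$. On the other hand, \eqref{Phi} can be rewritten as $908/\Phi(\alpha)=\frac{44}{13}-2(\frac{14}{13})^2/(\frac{97}{26}-\alpha)$. So for $\alpha\le\frac32$,
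\begin{equation}\label{equiv}
\frac2{\Sigma_B}\ge\frac{97}{26}-\alpha\quad\Longleftrightarrow\quad908\,g_{B'}(z,z)\le\Phi(\alpha),
\end{equation}
and the same holds with both inequalities reversed.

By the monotonicity of the quadratic form, $\alpha_B$ decreases as $B$ grows. If $B$ is mirror symmetric, then $\Delta_B=2/(\mu_1+\gamma)$, that is,
\begin{equation}\label{alphasym}
\alpha_B=g_{B^+}(p,p)-g_{B^+}(p,q)=\tfrac12g_{B^+}[\delta_p-\delta_q].
\end{equation}
By the reflection principle, $\alpha_{B_0}=g_{\Pi^c}(p,p)=\alpha_0$. Hence $\alpha_B\le\alpha_0\le\frac12$ for every sealed tip.

The quantity $\kappa_B$ is not monotone in $B$: it benefits from free space around $p$ and around $q$, but suffers when these two regions communicate. The next lemma bounds it by the monotone quantity $\alpha_B$. The idea is a discrete version of the Dirichlet principle proof of Lavrentiev's inequality for non-overlapping domains; see Nehari \cite{Nehari}.

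\begin{lemma}\label{lem_sym}
For every sealed tip, $\kappa_B\le\Phi(\alpha_B)$.
\end{lemma}

\begin{proof}
Write $g_{ij}:=g_B(r_i,r_j)$ and $t:=g_{B^+}(p,q)\in[0,\frac12]$. Then
\[
\Sigma_B\Delta_B=(g_{11}+g_{77})^2-4g_{17}^2\ge4\det\mathsf N^{-1}=\frac{4g_{17}}\gamma=\frac{\Sigma_B-\Delta_B}\gamma.
\]
Thus $2/\Sigma_B\ge2/\Delta_B-2\gamma=\frac{97}{26}-(\alpha_B+2t)$. On $(-\infty,\frac32]$ we have $\Phi>268$ and $\Phi'(\alpha)=88984/(67-22\alpha)^2<77$. So \eqref{equiv} gives
\[
908\,g_{B'}(z,z)\le\Phi(\alpha_B+2t)\le(1+t)\Phi(\alpha_B).
\]
Since $(1+t)/(1+780t)\le1-t$, we also have
\[
(1+t)\Big(\mu_0+\frac{\beta_1\beta_7}\gamma\Big)\le\frac{44}{13}(1+t)+\frac{11760}{13}(1-t)\le908.
\]
Inserting these two bounds in \eqref{kappa} proves the lemma.
\end{proof}

\begin{lemma}\label{lem_numbers}
We have $2-\frac{16}{3\pi}\le\alpha_0<0.30443$. Moreover, a sealed tip satisfies $\alpha_B<0.3027$ in each of the following cases:
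\begin{enumerate}
\item $B$ contains both $y_0$ and $\bar y_0$;
\item $B$ contains one of the vertices $p$, $(2,1)$, $(3,0)$, $(3,-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound on $\alpha_0$ follows from $Q\subset\Pi$ and \eqref{quadrant}.

Let $k(x,x'):=\pk(x-\overline{x'})-\pk(x-x')$. Suppose that $B$ is mirror symmetric and that $\sigma-\delta_p$ is supported on $B^+$. Apply \eqref{energy} to $\sigma$ minus its mirror image. By \eqref{alphasym}, this gives $\alpha_B\le\sum_{x,x'}\sigma(x)\sigma(x')k(x,x')$. On the vertices $p,r_1,y_1,y_0$, in this order,
\[
\pi k=\begin{pmatrix}
4/3&2-\pi/2&2/3&2/5\\
2-\pi/2&1&1/3&1/5\\
2/3&1/3&23/15&71/105\\
2/5&1/5&71/105&563/315
\end{pmatrix}.
\]
The choices $\sigma=(1,-0.31,-0.37,0)$ and $\sigma=(1,-0.3,-0.34,-0.06)$ give
\[
\alpha_0\le0.31-\frac{0.01752}\pi<0.30443,\qquad\alpha_{B_0\cup\{y_0,\bar y_0\}}\le0.3+\frac{89}{10500\pi}<0.3027.
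\]
By monotonicity, this settles Case (1).

In Case (2), let $x$ be the vertex in question, and let $f:=g_{\Pi^c}(p,\cdot)$. The function $h:=g_{B_0}(r_1,\cdot)-g_{B_0}(r_7,\cdot)$ satisfies $h(r_1)=-h(r_7)=\Delta_{B_0}/2$. Stopping the walk from $x$ on $B_0^+$, and using \eqref{hit} and the reflection principle, we get $h(x)=f(x)\Delta_{B_0}/2$. By \eqref{rankone}, $\Delta_B\le\Delta_{B_0}-h(x)^2/g_{B_0}(x,x)$. Consequently,
\begin{equation}\label{drop}
\alpha_0-\alpha_B=\frac2{\Delta_B}-\frac2{\Delta_{B_0}}\ge\frac{2(\Delta_{B_0}-\Delta_B)}{\Delta_{B_0}^2}\ge\frac{f(x)^2}{2g_{B_0}(x,x)}.
\end{equation}
It suffices to show that the right side exceeds $0.00173$.

If $x$ is $p$, $(2,1)$ or $(3,0)$, then $f(x)\ge\frac1{16}$ and $g_{B_0}(x,x)\le2/\pi$. The right side of \eqref{drop} is then at least $\pi/1024>0.003$.

Let $x=(3,-1)$. The function $f-g_{Q^c}(p,\cdot)$ is non-negative, is harmonic at $x$, and equals $f(y_0)\ge f(x)/4$ at the neighbor $y_0$ of $x$. Its value at $x$ is therefore at least $f(x)/16$. By \eqref{quadrant},
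\[
f(x)\ge\frac{16}{15}\Big(\frac{32}{5\pi}-2\Big)>0.0396.
\]
Applying \eqref{energy} to $\delta_x-\frac34\delta_{y_1}-\frac14\delta_w$ gives $g_{B_0}(x,x)\le\frac{15}{32}-\frac1{12\pi}<0.443$. So the right side of \eqref{drop} exceeds $0.00176$.
\end{proof}

\subsection{Proof of the upper bounds in Theorems \ref{thm1} and \ref{thm2}}\label{sec_conclude}

Lemmas \ref{lem_isolated}--\ref{lem_sym} together give the following statement.
\begin{itemize}
\item[$(\star)$] If $z$ is a marginal vertex of $B$ and $\rho(z)>335$, then $z$ is a sealed tip and $\rho(z)\le\Phi(\alpha_B)$.
\end{itemize}
Since $\alpha_B\le\alpha_0$ and $335<\Phi(\alpha_0)<\Phi(0.30443)<335.35$, the upper bounds in Theorem \ref{thm2} follow.

For Theorem \ref{thm1}, suppose that every vertex of $B$ has price greater than $\Phi(0.3027)=335.30433\ldots$. By Lemma \ref{lem_exist} and $(\star)$, there is a sealed tip $z$ with $\alpha_B>0.3027$. By Lemma \ref{lem_numbers}(1), after reflecting if necessary, $y_0\notin B$. By Lemma \ref{lem_numbers}(2), none of $p$, $(2,1)$, $(3,0)$, $(3,-1)$ is in $B$.

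Now consider $y_1=(2,-1)\in B$. In cyclic order, its $*$-neighbors are
\[
r_2,\ r_1,\ p,\ (3,0),\ (3,-1),\ y_0,\ (2,-2),\ y_2.
\]
The first six are outside $B$, and $y_2\in B$. So there is only one arc at $y_1$, and $y_1$ is marginal. By $(\star)$, it is a sealed tip as well. Its $*$-neighbor in $B$ is $y_2=y_1-(1,1)$, so being sealed means that $y_1-y_i\in B$ for $1\le i\le8$. But $y_1-y_3=(2,1)\notin B$. This contradiction shows that $\psi(\Z^2)\le\Phi(0.3027)<335.3044$. \qed

\section{Lower bounds for $\Z^2$}\label{sec_lower}

In this section, $[\xi,\eta]$ denotes the vertex $x$ with $x_1-x_2=\xi$ and $x_1+x_2=\eta$. Thus $\xi\equiv\eta\pmod2$, and the neighbors of $[\xi,\eta]$ are the four vertices $[\xi\pm1,\eta\pm1]$. The mirror symmetry is $\xi\mapsto-\xi$, and
\begin{gather*}
w=[0,2],\quad p=[2,2],\quad r_1=[1,1],\quad r_2=[2,0],\quad r_3=[1,-1],\quad r_4=[0,-2],\\
y_1=[3,1],\quad y_2=[3,-1],\quad y_3=[2,-2],\quad y_4=[1,-3].
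\end{gather*}
For even integers $K\ge6$ and $M\ge4K$, define three strips
\[
T_i:=\{[\xi,\eta]:(i-2)K<\xi<(i-1)K,\ 2\le\eta\le M-2\},\qquad i=1,2,3,
\]
and put $\alpha_{K,M}:=g_{T_2^c}(p,p)$.

\begin{proposition}\label{prop}
For every even $K\ge6$ and all sufficiently large even $M$, there exist a finite $*$-connected set $A$ and $o\in A$ with $\HH_A(o)>0$ and $|A|\ge2$ such that $\rho_{A,o}(z)\ge\Phi(\alpha_{K,M})$ for all $z\in A\setminus\{o\}$.
\end{proposition}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm1} assuming Proposition \ref{prop}]
As $K,M\to\infty$, the strip $T_2$ increases to $Q=\{\xi\ge1,\ \eta\ge2\}$. By \eqref{quadrant}, $\alpha_{K,M}\to2-\frac{16}{3\pi}$. Hence
\[
\psi(\Z^2)\ge\Phi\Big(2-\frac{16}{3\pi}\Big)=227\cdot\frac{135\pi+416}{69\pi+352}=335.29571\ldots.\qedhere
\]
\end{proof}

\subsection{Tips that the walk must pass}

The identities of Sections \ref{sec_tip} and \ref{sec_sealed} hold for a tip of any finite set. Here we apply them to $A$ itself.

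\begin{lemma}\label{lem_forced}
Let $z$ be a sealed tip of $A$, and let $o\in A\setminus B_0$ satisfy $\HH_A(o)>0$. Suppose that $(A^+)^c_\infty$ contains neither $p$ nor a neighbor of $o$. Then
\[
\rho_{A,o}(z)\ge\Phi(\alpha),\qquad\text{where }\alpha:=\min\{g_{A^+}(p,p),\,g_{A^+}(q,q)\}.
\]
\end{lemma}

\begin{proof}
Consider a path from far away that first hits $A\setminus\{z\}$ at $o$. By the assumptions, it visits $\mathcal R\cup\{z\}$, with its first visit at $r_7$ and its last at $r_1$. Decomposing at these two visits gives $\rho_{A,o}(z)=\kappa_A$. Also $q\in(A^+)^c_\infty$, so $g_{A^+}(p,q)=0$ and $\kappa_A=908\,g_{A\setminus\{z\}}(z,z)$.

The entries of $\mathsf N^{-1}$ decrease when $\mu_1$ and $\mu_7$ increase. By \eqref{sealed}, $\Sigma_A\ge2/(\frac{2911}{780}-\alpha-\frac1{780})=2/(\frac{97}{26}-\alpha)$. The reversed form of \eqref{equiv} finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm2}]
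For large even $M$, let $A$ consist of $W$, the vertex $o:=[M-2,0]$, and all vertices other than $r_4$ on the sides of the rectangle $\{0\le\xi\le M,\ |\eta|\le M\}$. Then $[0,0]$ is a marginal vertex of $A\setminus\{o\}$, and Lemma \ref{lem_forced} applies to it. Any fixed finite subset of $\Pi$, or of its mirror image, is disjoint from $A^+$ for large $M$. So the number $\alpha$ in the lemma satisfies $\liminf_{M\to\infty}\alpha\ge\alpha_0$.
\end{proof}

\subsection{A curve with two sealed tips}

Let $\theta[\xi,\eta]:=[K-\xi,M-\eta]$. This half-turn preserves $T_2$ and exchanges $T_1$ with $T_3$. The set in Proposition \ref{prop} is built as follows (see Figure \ref{fig_curve}).

\begin{enumerate}
\item[Step 1:] Let $A_1:=\{\xi=0,\ 0\le\eta\le M-2\}$. The walls $A_1$ and $\theta A_1$ separate the three strips.
\item[Step 2:] Let $A_2:=W\cup\{\eta=1,\ 3\le|\xi|\le K-1\}\cup\{\xi=-K,\ 2\le\eta\le M-2\}$. The walls $A_2$ and $\theta A_2$ enclose the tunnel
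\[
T:=T_1\cup\mathcal R\cup T_2\cup\theta\mathcal R\cup T_3.
\]
\item[Step 3:] Let $A_3$ consist of the vertices on the sides of the rectangle $\{-M\le\xi\le2K,\ -M\le\eta\le M-2\}$ that belong neither to $T$ nor to the previous walls. Put $o:=[1,1-M]$ and
\[
A:=A_1\cup\theta A_1\cup A_2\cup\theta A_2\cup A_3\cup\{o\}.
\]
\end{enumerate}
Let $I$ and $E$ be the parts of $(A\cup T)^c$ inside and outside this rectangle, respectively.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\draw[very thick] (0,0)--(0,3.8)--(0.9,3.8)--(0.9,4.3)--(1.5,4.3)--(1.5,3.8)--(2.4,3.8)--(2.4,-1.8)--(-4,-1.8)--(-4,3.8)--(-1.2,3.8)--(-1.2,0.2)--(-0.3,0.2)--(-0.3,-0.3)--(0.3,-0.3)--(0.3,0.2)--(1.2,0.2)--(1.2,4);
\fill (0,0) circle (2.5pt); \fill (1.2,4) circle (2.5pt);
\fill[red] (0.1,-1.65) circle (2.5pt); \node[above] at (0.1,-1.6) {$o$};
\node at (-0.6,2.3) {$T_1$}; \node at (0.6,2.3) {$T_2$}; \node at (1.8,2.3) {$T_3$};
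\node at (-2.6,0.6) {$I$}; \node at (3.2,2.3) {$E$};
\draw[magenta,->,thick] (-0.6,4.5)--(-0.6,3.4);
\draw[magenta,->,thick] (0.6,0.7)--(0.6,1.7);
\draw[magenta,->,thick] (1.8,0.8)--(1.8,-0.3);
\end{tikzpicture}
\caption{The set $A$ in the coordinates $[\xi,\eta]$, not to scale. The black dots are the two sealed tips.}\label{fig_curve}
\end{figure}

\begin{remark}\label{rem_obs}
The following facts are read off from the construction.
\begin{enumerate}
\item $A$ is $*$-connected. Its complement is the union of the connected sets
\[
E,\ T_1,\ \mathcal R,\ T_2,\ \theta\mathcal R,\ T_3,\ I,
\]
and two of these are adjacent exactly when they are consecutive in the list. A path from $E$ to $I$ in $A^c$ crosses each strip lengthwise.
\item Every vertex of $A\setminus\{o\}$ is of one of five types:
\begin{enumerate}
\item[(i)] the vertices of $\theta A_2$ and the vertex $[0,M-2]$, each of which has a neighbor in $E$ and a neighbor in $T\setminus T_1$;
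\item[(ii)] the vertices of $A_2$ and the vertex $[K,2]$, each of which has a neighbor in $I$ and a neighbor in $T\setminus T_3$;
\item[(iii)] the vertices of $A_3$, each of which has a neighbor in $E$ and a neighbor in $I$;
\item[(iv)] the vertices $[0,\eta]$ with $2\le\eta\le M-4$, and their images under $\theta$;
\item[(v)] the sealed tips $[0,0]$ and $[K,M]$.
\end{enumerate}
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop}]
We use the notation of Section \ref{sec_price}. Constants may depend on $K$ but not on $M$. Since $\alpha_{K,M}\le\alpha_0$, we have $\Phi(\alpha_{K,M})<336$. We begin with three estimates.

First, let $x\in T$. If $x$ lies in a strip, let $X$ be the set of vertices of that strip with the same $\eta$-coordinate. Otherwise let $X:=\{x\}$. Then $X$ separates $o$ from infinity, and its vertices are joined to $x$ by paths in $T$ of length at most $K$. By Lemmas \ref{lem_harnack}(1) and \ref{lem_price}(2),
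\begin{equation}\label{e1}
H\le Cu(x)v(x)\qquad\text{for all }x\in T.
\end{equation}

Second, $u\le1$ on $\partial A$, so $u\le C$ on the top row of $T_1$. From any vertex of a strip, the walk hits $A$ within $K$ steps with probability at least $c$. It therefore crosses a strip lengthwise with probability at most $Ce^{-cM}$. Together with \eqref{e1}, this gives
\begin{equation}\label{e2}
u\le Ce^{-cM}\text{ on }T\setminus T_1,\qquad v\le Ce^{-cM}\text{ on }T\setminus T_3,\qquad H\le Ce^{-cM}.
\end{equation}

Third, $v\ge\frac14$ at a vertex of $I$ adjacent to $o$. Since $\sum_{b\in A}U(b)=1$ and $|A|\le CM$, we have $u\ge c/M$ at some vertex of $\partial A$. By the maximum principle, the same holds at some vertex of $E$ adjacent to $A\cup T$. Up to boundedly many vertices, $I$ is an L-shaped union of two rectangles with sides of order $M$, and $E$ is the exterior of one such rectangle. So any two vertices of $I$, and any two vertices of $E$ adjacent to $A\cup T$, are linked by a Harnack chain of length $O(\log M)$. The Harnack inequality \cite[Section 6.3]{LL} yields
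\begin{equation}\label{e3}
u\ge M^{-C}\text{ on }E\cap\partial A,\qquad v\ge M^{-C}\text{ on }I.
\end{equation}

\textbf{Price of a vertex $z$ of Type (i), (ii) or (iii):} For Type (i), let $x'\in E$ and $x\in T\setminus T_1$ be neighbors of $z$. By \eqref{price} and \eqref{e1}--\eqref{e3},
\[
\rho(z)\ge\frac{u(x')v(x)}{4H}\ge\frac{c\,u(x')}{u(x)}\ge cM^{-C}e^{cM}.
\]
Type (ii) is the same with $u$ and $v$ exchanged. For Type (iii), $\rho(z)\ge M^{-C}/(4H)\ge cM^{-C}e^{cM}$. All these prices exceed $336$ when $M$ is large.

\textbf{Price of a vertex $z$ of Type (iv):} Let $z=[0,\eta]$ and write $u_i:=u(r_i)$. Since $r_3$ separates $r_2$ from infinity, $u_2\le u_3$. Then $4u_3=u_2+u_4$ gives $u_3\le u_4/3$. Harmonicity at $r_4,\dots,r_7$ gives $u_7=56u_4-15u_3$ and $u(q)=209u_4-56u_3$. Hence
\[
u(q)-\tfrac12u_7=181u_4-\tfrac{97}2u_3\ge164u_4.
\]

We claim that $u[-2,\eta]\ge u(q)-\frac12u_7$. This is clear for $\eta=2$. For $\eta\ge4$, consider
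\[
f[\xi,\eta']:=u[\xi,\eta+2-\eta']-u[\xi,\eta'],
\]
which is harmonic on $D:=\{[\xi,\eta']\in T_1:\eta'<\eta/2+1\}$. Each vertex of $\partial D$ other than $r_7$ lies in $A$ or on the line $\eta'=\eta/2+1$, so $f\ge0$ there. Also $f(r_7)\ge-u_7$. The walk from $q$ leaves $D$ at $r_7$ with probability $g_{D^c}(q,q)\le\frac12$. So $f(q)\ge-\frac12u_7$, which is the claim.

The two vertices $[-1,\eta\pm1]$ are outside $A$ and adjacent to both $z$ and $[-2,\eta]$. Hence $U(z)\ge\frac12u[-2,\eta]\ge82u(r_4)$. The mirror argument, applied to $v$ in $T_2$, starts from $v(r_6)\le v(r_5)$ and gives $V(z)\ge82v(r_4)$. By Lemma \ref{lem_price}(2), $H\le4u(r_4)v(r_4)$. Therefore \eqref{price} gives
\[
\rho(z)\ge\frac{82^2}{16}>420.
\]
For the vertex $\theta[0,\eta]$, apply the same argument to $(v\circ\theta,u\circ\theta)$ in place of $(u,v)$.

\textbf{Price of a vertex $z$ of Type (v):} After a lattice symmetry, Lemma \ref{lem_forced} applies to each of the two tips. The vertices playing the roles of $p$ and $q$ are corners of strips congruent to $T_2$. So $\rho(z)\ge\Phi(\alpha_{K,M})$.
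\end{proof}

\section{Exponential instability for $\Z^d$ ($d\ge3$)}\label{sec_high}

By \cite[Theorem 3]{CKPZ}, every positive value of $\HH_A$ is at least $e^{-C|A|}$. Since $\rho_{A,o}(z)\le1/\HH_A(o)$, the upper bound in Theorem \ref{thm3} follows. The sequence $\psi_n(\Z^d)$ is non-decreasing and $\psi_2(\Z^d)=2$, so the lower bound follows from the next proposition.

\begin{proposition}
Let $d\ge3$ and $\lambda:=2d-1$. For every integer $m\ge10$, there exist $A\subset\Z^d$ with $2\le|A|\le Cm$ and $o\in A$ with $\HH_A(o)>0$ such that $\rho_{A,o}(z)\ge c\lambda^m/m$ for all $z\in A\setminus\{o\}$.
\end{proposition}

\begin{proof}
As in the Klein bottle of \cite{CKPZ}, the first part of a tunnel runs through the chamber containing $o$, and the rest is exposed to the outside. We replace the large box used there by a thin sleeve.

Write vertices as $(k,x')\in\Z\times\Z^{d-1}$, and let $\mathbf e$ be the first unit vector of $\Z^{d-1}$. Let $(t_1,\dots,t_\ell)$ be the lattice path along the broken line through
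\[
(1,0),\quad(2m,0),\quad(2m,10\mathbf e),\quad(1,10\mathbf e),\quad(1,4\mathbf e),
\]
so that $\ell=4m+15$. Let $t_0$ be the origin. Define
\begin{gather*}
I:=\{1\le k\le m,\ 2\le\|x'\|\le3\},\qquad J:=\{1\le k\le m,\ \|x'\|=1\},\\
D:=\{t_1,\dots,t_\ell\}\cup I\cup\{k=m+1,\ \|x'\|=1\}.
\end{gather*}
Put $o:=(1,-3\mathbf e)\in I$ and $A:=(\partial D\setminus\{t_0\})\cup\{o\}$. Then $|A|\le Cm$.

Since $d\ge3$, the sleeve $I$ is connected, with diameter at most $m+C$. It is adjacent to the path only at $t_\ell$. Thus $\HH_A(o)>0$, and $v\ge c(2d)^{-m}\ge c\lambda^{-2m}$ on $I$.

The vertices $t_0,\dots,t_\ell$ successively separate $o$ from infinity. So $u(t_i)$ is non-increasing in $i$, $v(t_i)$ is non-decreasing in $i$, and $H\le2d\,u(t_i)v(t_i)$ by Lemma \ref{lem_price}(2). For $1\le i<\ell$ with $i\ne m+1$, the only neighbors of $t_i$ outside $A$ are $t_{i\pm1}$. For these $i$, harmonicity gives $u(t_i)\le u(t_{i-1})/\lambda$ and $v(t_i)\le v(t_{i+1})/\lambda$. Hence
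\begin{equation}\label{decay}
u(t_i)\le\lambda^{-m}\ \ (i>m),\qquad v(t_i)\le\lambda^{-3m}\ \ (i\le m),\qquad H\le2d\lambda^{-3m}.
\end{equation}

\textbf{When $z=(k,x')\in J$:} The vertex $z$ is adjacent to $t_k$ and to $(k,2x')\in I$. By \eqref{price} and \eqref{decay}, $\rho(z)\ge c\lambda^{-2m}/v(t_k)\ge c\lambda^m$.

\textbf{When $z=(k,x')\in A\setminus(J\cup\{o\})$:} We first show that $U(z)\ge c/m$. By symmetry, assume that the last coordinate of $z$ is non-negative. If $k=0$, step to $(-1,x')$. If $k=m+1$ and $\|x'\|=2$, step to $(m+2,x')$. Then, in all cases, move by increasing the last coordinate. Every vertex visited after $z$ is at distance at least $2$ from $D$, and so lies outside $A$. Within six steps we reach the hyperplane $\{x_d=5\}$, whereas $A\subset\{|x_d|\le4\}$. By gambler's ruin, the walk goes from this hyperplane to $\{x_d\ge C'm\}$ without hitting $A$ with probability at least $c/m$. If $C'$ is large, it then avoids $A$ forever with probability at least $\frac12$, by transience \cite[Proposition 6.4.2]{LL}. This proves $U(z)\ge c/m$.

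The vertex $z$ has a neighbor in $I$, or a neighbor $t_i$ with $i>m$. By \eqref{price}, we get $\rho(z)\ge c\lambda^{-2m}/(mH)$ in the first case and $\rho(z)\ge c/(m\,u(t_i))$ in the second. By \eqref{decay}, both bounds are at least $c\lambda^m/m$.
\end{proof}

\end{document}
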